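\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\stm}[2]{\par\medskip\noindent\textbf{#1:} {\itshape #2}\par\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\newcommand{\OO}{\mathcal{O}}

\title{Weak Bounded Negativity without the Miyaoka--Yau Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of Hao's theorem that, on a smooth complex projective surface, reduced curves whose components have bounded geometric genus have self-intersection bounded below. A dimension count for twisted $1$-forms replaces the logarithmic Miyaoka--Yau inequality. One argument covers all surfaces, and no Zariski decomposition is needed.
\end{abstract}

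\section{Introduction}

The background of this paper is the following long-standing problem.

\stm{Conjecture 1.1 (Bounded Negativity Conjecture)}{On every smooth complex projective surface, the self-intersection numbers of reduced curves are bounded below.}

Our subject is its weak form, in which the bound may depend on the genus. It was established by Hao \textbf{[Hao]}.

\stm{Theorem 1.2 (Weak Bounded Negativity)}{Let $X$ be a smooth complex projective surface and $g$ an integer. There is a number $b(X,g)$ such that every reduced curve $C\subset X$ whose components all have geometric genus at most $g$ satisfies $C^2\geq b(X,g)$.}

Two earlier results treat surfaces of non-negative Kodaira dimension. We quote them only for comparison, writing $g(C)$ for the geometric genus.

\stm{Theorem 1.3 (Bogomolov; see [Bau2, Theorem 3.4.4])}{If $\kappa(X)\geq 0$, every smooth irreducible curve $C\subset X$ satisfies
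\[C^2\geq K_X^2-4c_2(X)+4-4g(C).\]}

Here one applies Bogomolov's instability theorem to $\Omega^1_X(\log C)$ and then uses Bogomolov--Sommese vanishing. The estimate does not pass to singular curves by induction on blow-ups, because blowing up a double point lowers the left side by $4$ and the right side by $5$. The logarithmic Miyaoka--Yau inequality gives a stronger estimate, for which the induction works.

\stm{Theorem 1.4 ([Bau2, Proposition 3.5.3], [Bau1, Theorem 2.6])}{If $\kappa(X)\geq 0$, every integral curve $C\subset X$ satisfies
\[C^2\geq K_X^2-3c_2(X)+2-2g(C).\]}

See also Lu and Miyaoka \textbf{[LM]}. To reach all surfaces, Hao distinguishes three cases, according to whether $-K_X$ or a multiple of $K_X+C$ has sections. His main case rests on Miyaoka's inequality \textbf{[Miy, Theorem 1.1]}, and he passes to reduced curves by Zariski decomposition. The later papers \textbf{[CF]} and \textbf{[MR]} build on his estimates. We know of no earlier proof of Theorem 1.2 that avoids an inequality of Miyaoka--Yau type.

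We prove Theorem 1.2 from the basic theory of surfaces: Riemann--Roch, Serre duality, the Hodge index theorem, resolution of singularities, and the closedness of holomorphic $1$-forms. The Miyaoka--Yau inequality, the instability theorem, Zariski decomposition and the division into cases all drop out. If $C$ is very negative, a dimension count produces a $1$-form, twisted by roughly $C/2$, that restricts to zero on $C$. After resolving $C$, this form spans a big line bundle of logarithmic forms, which is impossible. The resulting bound is
\[b(X,g)=-(\rho(X)-1)\,(4g+c(X)),\]
where $\rho(X)$ is the Picard number and $c(X)$ is the constant (1) below. We do not improve the known constants: Miyaoka's inequality gives $2g$ in place of $4g$, and our $c(X)$ involves more than the Chern numbers of $X$.

\medskip\noindent\textbf{Remark 1.5:} The plan of contradicting Bogomolov--Sommese vanishing is that of Theorem 1.3. The vanishing statement (Lemma 2.1.2) and its proof by extracting roots are Bogomolov's \textbf{[Bogo]}, after Castelnuovo and de Franchis. Normalizing a first Chern class modulo $2$ before applying Riemann--Roch is a classical device for rank two bundles; compare \textbf{[Sch]} and \textbf{[Tak]}. Our contribution is to show that this device suffices for all surfaces and all singularities, through the decomposition of $2A$ and the parity argument in Section 2.3.

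\section{Integral curves in a smooth complex projective surface}

All surfaces are smooth, projective and defined over $\mathbb{C}$, and all divisors have integer coefficients. Fix a surface $X$ and an ample divisor $H$ on it, and put $K=K_X$.

\subsection{Two standard facts about big divisors}

Recall that a divisor is big if and only if some positive multiple is linearly equivalent to an ample divisor plus an effective one. In particular, adding a big or effective divisor preserves bigness. We include proofs of the two other facts we need.

\stm{Lemma 2.1.1}{Let $M$ be a nef divisor on a surface $Y$ with $M^2\geq 1$, and let $k\geq0$. A divisor $G$ with $G^2>k^2$ and $G\cdot M\geq -k$ is big.}

\pf The Hodge index theorem gives $(G\cdot M)^2\geq G^2M^2>k^2$, so $G\cdot M>0$. For large $N$ we then have $h^2(NG)=h^0(K_Y-NG)=0$, and Riemann--Roch gives $h^0(NG)\geq N^2G^2/2+O(N)$.\done

\stm{Lemma 2.1.2 (Bogomolov)}{Let $\Gamma$ be a smooth, possibly empty, curve on a surface $Y$. If $A$ is a big divisor, then $H^0(Y,\Omega^1_Y(\log\Gamma)(-A))=0$.}

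\pf Let $\theta$ be a nonzero section. For some $N>0$, the divisor $NA-\Gamma$ is equivalent to a very ample divisor plus an effective one. Hence there are $s_0,s_1,s_2\in H^0(Y,NA)$, vanishing on $\Gamma$, with $s_1/s_0$ and $s_2/s_0$ algebraically independent. Adjoining their $N$-th roots to $\mathbb{C}(Y)$ and taking a smooth model, we obtain a generically finite morphism of surfaces $p:W\to Y$ and sections $r_j\in H^0(W,p^*A)$ with $r_j^N=p^*s_j$.

The pullback of a logarithmic form has at most simple poles, all along $p^{-1}(\Gamma)$, where $r_j$ vanishes. So the nonzero $1$-forms $\eta_j=r_j\,p^*\theta$ are holomorphic on $W$, and therefore closed. Thus $0=d\eta_j=d(r_j/r_0)\wedge\eta_0$ for $j=1,2$. This forces $d(r_1/r_0)\wedge d(r_2/r_0)=0$, contradicting algebraic independence.\done

\subsection{A twisted $1$-form that restricts to zero on $C$}

Every divisor can be halved, up to an error of bounded degree.

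\stm{Lemma 2.2.1}{There is a constant $d>0$, depending only on $X$ and $H$, with the following property. For every divisor $C$ on $X$ there are divisors $L$ and $D$ such that $2L=C+D$, both $D$ and $D-K$ are ample, and $D\cdot H\leq d$.}

\pf The group $N^1(X)$ of divisors modulo numerical equivalence is finitely generated. Choose representatives $D_1,\dots,D_s$ of the finite group $N^1(X)/2N^1(X)$. After adding a large even multiple of $H$, all $D_j$ and $D_j-K$ are ample. Put $d=\max_j D_j\cdot H$. Given $C$, there are $j$ and $L$ such that $C+D_j$ is numerically equivalent to $2L$. Take $D=2L-C$.\done

\stm{Lemma 2.2.2}{Let $C\subset X$ be an integral curve of geometric genus $g$, with normalization $\nu:\Gamma\to X$, and let $L$ be as in Lemma 2.2.1. If $C^2+4g\leq4\chi(\Omega^1_X)$, then the pullback map
\[H^0(X,\Omega^1_X(L))\longrightarrow H^0(\Gamma,\Omega^1_\Gamma\otimes\nu^*\OO_X(L))\]
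has a nonzero kernel.}

\pf Since $2L=C+D$ is big, Serre duality and Lemma 2.1.2 give $h^2(\Omega^1_X(L))=h^0(\Omega^1_X(-L))=0$. By Riemann--Roch, the source has dimension at least $\chi(\Omega^1_X(L))=\chi(\Omega^1_X)+L^2$.

Adjunction gives $2L\cdot C=2p_a(C)-2+(D-K)\cdot C\geq-1$, so $L\cdot C\geq0$. The target therefore has dimension at most $g+L\cdot C$. The difference of these two bounds is
\[\chi(\Omega^1_X)-g+L\cdot(L-C)=\chi(\Omega^1_X)-g+\frac{D^2-C^2}{4}\geq\frac{D^2}{4},\]
which is positive.\done

\subsection{The lower bound}

With $d$ as in Lemma 2.2.1, put $k=d+|K\cdot H|$ and
\begin{equation}
c(X)=\max\{0,\ -4\chi(\Omega^1_X),\ k^2-K^2+4,\ k^2-K^2+4c_2(X)-4\}.
\end{equation}

\stm{Theorem 2.3.1}{Every integral curve $C\subset X$ of geometric genus $g$ satisfies $C^2\geq-4g-c(X)$.}

\pf Suppose that $-C^2-4g>c(X)$. Blow up singular points of $C$ and of its strict transforms until the strict transform $\Gamma$ is smooth. Let $\pi:Y\to X$ be the composite, $m_1,\dots,m_n\geq2$ the successive multiplicities, and $E_1,\dots,E_n$ the total transforms on $Y$ of the exceptional curves. The $E_i$ are effective, they are orthogonal to pullbacks from $X$, and $E_i\cdot E_j=-\delta_{ij}$. Moreover,
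\[K_Y=\pi^*K+\sum E_i,\qquad \Gamma=\pi^*C-\sum m_iE_i.\]
By the residue sequence and the adjunction formula $(K_Y+\Gamma)\cdot\Gamma=2g-2$, the bundle $\mathcal{E}=\Omega^1_Y(\log\Gamma)$ has $c_1(\mathcal{E})=K_Y+\Gamma$ and
\begin{equation}
\begin{aligned}
c_1(\mathcal{E})^2&=K^2+4g-4-C^2+\sum(m_i^2-1),\\
c_2(\mathcal{E})&=c_2(X)+n+2g-2.
\end{aligned}
\end{equation}

Take $L$ and $D$ from Lemma 2.2.1. By (1), Lemma 2.2.2 applies and gives a nonzero $\omega\in H^0(X,\Omega^1_X(L))$ whose pullback to $\Gamma$ vanishes. In local coordinates $z,w$ with $\Gamma=\{z=0\}$, this means that
\[\pi^*\omega=u\,dz+zv\,dw=z\Big(u\,\frac{dz}{z}+v\,dw\Big)\]
with $u,v$ holomorphic. So $\pi^*\omega$ is a nonzero section of $\mathcal{E}(\pi^*L-\Gamma)$. Let $Z\geq0$ be the divisorial part of its zero scheme, and set
\[A=\Gamma-\pi^*L+Z.\]
Then $\mathcal{E}(-A)$ has a section with finitely many zeros. We will contradict Lemma 2.1.2 by writing $2A$ as the sum of two big divisors $P$, $B$ and an effective divisor.

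\medskip
\textit{The divisor $P$.} Put $P=\pi^*K+\Gamma=c_1(\mathcal{E})-\sum E_i$. Since $c_1(\mathcal{E})\cdot E_i=m_i-1$, equations (2) and (1) give
\[P^2=K^2+4g-4-C^2+\sum m_i(m_i-2)\geq K^2-4-C^2>k^2.\]
Also $P\cdot\pi^*H=(K+C)\cdot H\geq-k$. By Lemma 2.1.1, $P$ is big.

\medskip
\textit{The divisor $B$.} Write
\[2A-P=\pi^*B_0-\sum b_iE_i,\]
with $B_0$ a divisor on $X$. Then $b_i=2A\cdot E_i-m_i$, so $b_i$ and $m_i$ have the same parity. Put
\[B=\pi^*B_0-\sum_{b_i>0}b_iE_i.\]
Counting the zeros of our section gives
\[0\leq c_2(\mathcal{E}(-A))=c_2(\mathcal{E})-A\cdot c_1(\mathcal{E})+A^2.\]
Completing the square and using (2) and (1), we obtain
\begin{equation}
\begin{aligned}
B_0^2-\sum(b_i+1)^2&=(2A-c_1(\mathcal{E}))^2\ \geq\ c_1(\mathcal{E})^2-4c_2(\mathcal{E})\\
&=K^2-4c_2(X)+4-4g-C^2+\sum(m_i^2-5)\\
&>k^2+\sum(m_i^2-5).
\end{aligned}
\end{equation}
For every $i$ we have
\begin{equation}
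(b_i+1)^2+m_i^2-5\geq\max(b_i,0)^2.
\end{equation}
For $b_i\geq0$ this follows from $m_i\geq2$. For $b_i<0$ it could fail only when $(m_i,b_i)=(2,-1)$, which parity excludes. Now (3) and (4) give $B^2=B_0^2-\sum\max(b_i,0)^2>k^2$. Furthermore,
\[B\cdot\pi^*H=(2A-P)\cdot\pi^*H=-(D+K)\cdot H+2Z\cdot\pi^*H\geq-k.\]
By Lemma 2.1.1, $B$ is big.

\medskip
Hence $2A=P+B+\sum_{b_i<0}|b_i|E_i$ is big. Since $\mathcal{E}(-A)$ has a nonzero section, this contradicts Lemma 2.1.2.\done

\section{Arbitrary reduced curves}

It remains to allow several components. That this costs only a factor $\rho(X)-1$ was shown in \textbf{[Bau1, Proposition 5.1]} by Zariski decomposition. We obtain the same factor directly, from the usual estimate for a diagonally dominant quadratic form. The following statement contains Theorem 1.2, which is vacuous for $g<0$.

\stm{Theorem 3.1.1}{Let $g\geq0$, and let $C=\sum C_i$ be a reduced curve on $X$ whose irreducible components satisfy $g(C_i)\leq g$. Then
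\[C^2\geq-(\rho(X)-1)\,(4g+c(X)).\]}

\pf Let $I=\{i: C\cdot C_i<0\}$. Since $C_i\cdot C_j\geq0$ for $i\neq j$, Theorem 2.3.1 gives
\[C^2\geq\sum_{i\in I}C\cdot C_i\geq\sum_{i\in I}C_i^2\geq-|I|\,(4g+c(X)).\]
For real numbers $(x_i)_{i\in I}$, not all zero, the inequality $2x_ix_j\leq x_i^2+x_j^2$ yields
\[\Big(\sum_{i\in I}x_iC_i\Big)^2\leq\sum_{i\in I}x_i^2\sum_{j\in I}C_i\cdot C_j\leq\sum_{i\in I}x_i^2\,(C_i\cdot C)<0.\]
So the classes of the $C_i$ with $i\in I$ are linearly independent in $N^1(X)\otimes\mathbb{R}$, and their span does not contain $H$. Therefore $|I|\leq\rho(X)-1$.\done

\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\textbf{[Bau1]} Th. Bauer, B. Harbourne, A. L. Knutsen, A. K\"uronya, S. M\"uller-Stach, X. Roulleau, T. Szemberg. Negative curves on algebraic surfaces. Duke Math. J. 162 (2013), 1877--1894. Numbering as in arXiv:1109.1881.

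\textbf{[Bau2]} Th. Bauer et al. Recent developments and open problems in linear series. In: Contributions to Algebraic Geometry, EMS Ser. Congr. Rep. (2012), 93--140. arXiv:1101.4363.

\textbf{[Bogo]} F. A. Bogomolov. Holomorphic tensors and vector bundles on projective varieties. Math. USSR Izv. 13 (1979), 499--555.

\textbf{[CF]} C. Ciliberto, C. Fontanari. A remark on the canonical degree of curves on smooth projective surfaces. arXiv:2305.17923.

\textbf{[Hao]} F. Hao. Weak bounded negativity conjecture. Proc. Amer. Math. Soc. 147 (2019), 3233--3238. arXiv:1708.09463.

\textbf{[LM]} S. S.-Y. Lu, Y. Miyaoka. Bounding curves in algebraic surfaces by genus and Chern numbers. Math. Res. Lett. 2 (1995), 663--676.

\textbf{[Miy]} Y. Miyaoka. The maximal number of quotient singularities on surfaces with given numerical invariants. Math. Ann. 268 (1984), 159--171.

\textbf{[MR]} S. Misra, N. Ray. On weak bounded negativity conjecture. arXiv:2408.15187.

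\textbf{[Sch]} R. L. E. Schwarzenberger. Vector bundles on algebraic surfaces. Proc. London Math. Soc. (3) 11 (1961), 601--622.

\textbf{[Tak]} F. Takemoto. Stable vector bundles on algebraic surfaces. Nagoya Math. J. 47 (1972), 29--48.

\endgroup
\end{document}
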